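# Continuous (U,Q)-categories: characterisation without cocompleteness, and classification by coframes

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $Q$ be a commutative quantale whose unit is its top element. Call $Q$ *standard* if it is completely distributive and its multiplication is Lawson-continuous. Let $\mathbb U$ be the ultrafilter monad. The $(\mathbb U,Q)$-categories are the topological spaces for $Q=\mathbf 2$ and the approach spaces for $Q=[0,\infty]$.

**Known results.** Hofmann and Waszkiewicz [HW, Theorem 5.21] consider a standard $Q$, a saturated class $J$ of distributors, and a $J$-*cocomplete* $(\mathbb U,Q)$-category $X$. They prove that $X$ is $J$-continuous if and only if its way-below distributor $\Downarrow$ exists and is approximating, and if and only if it carries some approximating $J$-cocontinuous distributor. They also construct local weights $\Downarrow_x$. After Lemma 5.12 they leave open whether $x\mapsto\Downarrow_x$ is always a $(\mathbb U,Q)$-functor.

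The strongest later results known to me are these.

* Using [RW], Hofmann [H1] describes the $J$-continuous $J$-cocomplete topological and approach spaces as an idempotent completion, and relates the topological case to frames.
* For $Q=\mathbf 2$ and four classes $J$ (all, proper, prime and completely prime filters), Hofmann [H2] characterises these spaces by a disconnectedness condition and identifies them with the corresponding filter spaces of frames. See also [HSo].
* Clementino, Fitas and Hofmann [CFH] record that $(\mathbb U,Q)$-categories are affine sets over $Q$ for $\mathbf 2$, $[0,\infty]$ and the Łukasiewicz quantale. They ask about other quantales.

**New results.**

* **Theorem A** proves the Hofmann–Waszkiewicz equivalences without cocompleteness and without assuming $Q$ standard. It adds a criterion in terms of Scott predicates.
* **Theorem B** answers their question for every $Q$ and every $J$. The answer is negative, except in the trivial case where $J$ consists of right adjoints.
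* **Theorem C** extends the classification in [H2] to every $Q$ and every hereditary $J$, as a dual equivalence.
* **Theorem D** determines the standard quantales for which all coframes occur in this duality whenever $J$ contains the ultrafilters.
* **Theorem E** identifies our setting with that of [HW]. It answers the question of [CFH] positively for all standard quantales.

## 2. Definitions and statements

Write $uv$ for the product of $Q$, $u\to v$ for residuation, $1$ for the top and $0\ne1$ for the bottom. Only Theorems D and E assume that $Q$ is standard.

### Coframes and spaces

Regard $Q$ as an algebra whose operations are arbitrary meets, finite joins (including $0$), and the maps $a\mapsto ua$ and $a\mapsto(u\to a)$ for $u\in Q$. The words *subalgebra*, *homomorphism* and *generate* refer to all these operations.

A *coframe* is a homomorphic image of a subalgebra of a power of $Q$. It is a complete lattice in which $ua\le b\iff a\le u\to b$. For $Q=\mathbf 2$ this is the usual notion. For $Q=[0,\infty]$ we obtain the algebras satisfying all identities of $[0,\infty]$, which we call *approach frames* (cf. [BLV]). A different definition, through enriched colimits, is studied in [HSt].

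A *module* is a subset of a coframe closed under finite joins and the maps $a\mapsto ua$. A map preserving these operations is *linear*. A linear bijection between coframes is an isomorphism. Scalar multiples and arbitrary pointwise joins of linear maps into $Q$ are linear.

A *space* is a set $X$ with a subalgebra $CX\subseteq Q^X$. A map $f:X\to Y$ is *continuous* if $f^*\varphi=\varphi\circ f$ lies in $CX$ for all $\varphi\in CY$. It suffices to check this on generators. Subspaces carry the restricted functions. Put
$$\delta_x\varphi=\varphi(x),\qquad X(x,z)=\bigwedge_{\varphi\in CX}(\varphi(x)\to\varphi(z)).$$
Then $X(x,-)\in CX$, and $u\le X(x,z)$ if and only if $u\delta_x\le\delta_z$. Continuous maps satisfy $X(x,z)\le Y(fx,fz)$.

Write $x\le z$ for $\delta_x\le\delta_z$. The space is *separated* if this preorder is antisymmetric. Every space is equivalent to its separated quotient, so we state the results for separated spaces.

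For a module $M$, let $\operatorname{Sp}M$ be the set of linear maps $M\to Q$. We give it the structure generated by the functions $\hat a(\theta)=\theta(a)$ for $a\in M$. It is separated. We also write $\hat a$ for restrictions to subspaces.

### Weights and continuity

The points of $PX=\operatorname{Sp}(CX)$ are *weights*. A *distributor* is a linear map $v:CX\to CY$, and its *rows* are the weights $\delta_yv$. Taking rows identifies distributors with continuous maps $Y\to PX$.

A *saturated class* $J$ assigns to each space a subspace $JX\subseteq PX$ containing all $\delta_x$, subject to the following condition. Call $v:CX\to CY$ a *$J$-distributor* if its rows lie in $JX$. We require $\psi v\in JX$ for every such $v$ and every $\psi\in JY$. Every $f^*$ is a $J$-distributor. Fix a saturated class $J$.

Let $X$ be separated. A point $x$ is the *supremum* $S\psi$ of a weight $\psi$ if $X(x,z)=PX(\psi,\delta_z)$ for all $z$. In that case $\psi\le\delta_x$. Let $J_SX\subseteq JX$ be the subspace of weights that have suprema.

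* $X$ is *$J$-cocomplete* if $J_SX=JX$ and $S$ is continuous.
* $X$ is *$J$-continuous* if $S:J_SX\to X$ is continuous and has a continuous left adjoint.
* The *Scott predicates* form the module
$$\Sigma X=\{a\in CX: a(S\psi)=\psi(a)\text{ for all }\psi\in J_SX\}.$$
* A distributor $v:CX\to CX$ is *$J$-cocontinuous* if its image lies in $\Sigma X$.
* It is *approximating* if it is a $J$-distributor and $\psi v\le\delta_z\iff\psi\le\delta_z$ for all $\psi\in PX$ and $z\in X$.
* The *way-below distributor* $\Downarrow$, if it exists, is the largest distributor $v:CX\to CX$ such that
$$(v\varphi)(S\psi)\le\psi(\varphi)\qquad(\varphi\in CX,\ \psi\in J_SX).\tag{1}$$
* The weight $\Downarrow_x$ is the largest $\theta\in PX$ with $X(x,S\psi)\,\theta\le\psi$ for all $\psi\in J_SX$. It always exists, as the join of all such $\theta$.

**Theorem A.** *For every separated space $X$, the following are equivalent.*

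1. *$X$ is $J$-continuous.*
2. *$\Downarrow$ exists and is approximating.*
3. *There is an approximating $J$-cocontinuous distributor on $X$.*
4. *$\Sigma X$ generates $CX$ and is the image of an idempotent $J$-distributor $k$.*

*In that case $k={\Downarrow}$, the module $\Sigma X$ is a coframe, and $k:CX\to\Sigma X$ is a homomorphism.*

Conditions 2–4 do not assume that $S$ is continuous. Its possible discontinuity is the reason that [HW] restricts to cocomplete objects.

**Theorem B.** *The following are equivalent.*

1. *The map $x\mapsto\Downarrow_x$ is continuous on every separated $J$-cocomplete space.*
2. *Every separated $J$-cocomplete space with $\Downarrow_x\in JX$ and $S{\Downarrow_x}=x$ for all $x$ is $J$-continuous.*
3. *Every weight in $J$ is a homomorphism, equivalently a right adjoint distributor.*
4. *Every separated space is $J$-continuous.*

Thus the functoriality hypothesis in [HW, Proposition 5.13] cannot be dropped for any nontrivial $J$.

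### Spectra

Call $J$ *hereditary* if $\psi i^*\in JY$ implies $\psi\in JZ$ whenever $i:Z\to Y$ is continuous, $i^*$ is surjective and $\psi\in PZ$.

For each coframe $L$ there is a unique homomorphism $\varepsilon:C(\operatorname{Sp}L)\to L$ with $\varepsilon\hat a=a$ (Lemma 4). Define the subspace
$$\operatorname{Sp}_JL=\{\theta\in\operatorname{Sp}L:\theta\varepsilon\in J(\operatorname{Sp}L)\}.$$
We say that $L$ has *enough $J$-points* if $\varepsilon\Phi$ depends only on the restriction of $\Phi$ to $\operatorname{Sp}_JL$.

For example, fix any collection of term operations, such as the top, finite meets, or all meets. The weights preserving them form a hereditary saturated class $J$. Since $\varepsilon$ is a surjective homomorphism, $\operatorname{Sp}_JL$ then consists of the linear maps $L\to Q$ preserving these operations. The four classes of [H2] have this form.

**Theorem C.** *Let $J$ be hereditary. Then $\Sigma$ and $\operatorname{Sp}_J$ give a dual equivalence between*

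* *separated, $J$-cocomplete, $J$-continuous spaces, with the continuous maps $f$ satisfying $\Downarrow_{f(x)}={\Downarrow_x}f^*$ for all $x$, and*
* *coframes with enough $J$-points, with their homomorphisms.*

*Every separated $J$-continuous space $X$ embeds in such a space, namely $\operatorname{Sp}_J\Sigma X$. For $J=P$, every coframe has enough $J$-points.*

For standard $Q$ and an ultrafilter $\sigma$ on $X$, let $\lambda_\sigma f$ be the Lawson limit of $f:X\to Q$ along $\sigma$. The restrictions $\lambda_\sigma|_{CX}$ are the *ultrafilter weights*.

**Theorem D.** *For standard $Q$, the following are equivalent.*

1. *The only idempotents of $Q$ are $0$ and $1$.*
2. *For every hereditary saturated $J$ containing the ultrafilter weights, every coframe has enough $J$-points.*

Condition 1 holds for $\mathbf 2$, $[0,\infty]$ and the Łukasiewicz quantale. So, for every $J$ as in condition 2, the separated $J$-cocomplete $J$-continuous approach spaces are dual to the category of *all* approach frames.

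**Theorem E.** *For standard $Q$, the category of $(\mathbb U,Q)$-categories is concretely isomorphic to the category of spaces. Distributors in the sense of [HW] correspond to linear maps, compatibly with order and composition. Saturated classes and $J$-cocompleteness agree with those of [HW]. On $J$-cocomplete objects, so do $J$-continuity, $\Downarrow$, $\Downarrow_x$, and approximating and $J$-cocontinuous distributors.*

Our spaces are exactly the affine sets over $Q$ for the variety generated by $Q$. This gives the answer to the question of [CFH].

## 3. Three lemmas

**Lemma 1.**

(a) *Let $l,h:A\to B$ be maps of coframes, with $l$ linear and $h$ a homomorphism. Then $\{a:la\le ha\}$ is a subalgebra. In particular, $l\le h$ as soon as this holds on generators.*

(b) *The subalgebras of $Q^X$ are exactly the fixed-point sets of linear closure operators.*

(c) *If $k\le\mathrm{id}$ is a linear idempotent on a coframe $A$, then $kA$ is a coframe and $k:A\to kA$ is a homomorphism.*

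*Proof.* (a) Closure under the linear operations is clear. If $la_i\le ha_i$ for all $i$, then $l\bigwedge a_i\le\bigwedge la_i\le h\bigwedge a_i$. If $la\le ha$, then $u\,l(u\to a)\le la\le ha$, so $l(u\to a)\le h(u\to a)$.

(b) The fixed points of a linear closure operator form a subalgebra by (a). Conversely, let $c$ be the closure operator of a subalgebra $A$. Since $A$ is closed under the linear operations, $c$ preserves finite joins and $c(uf)\le u\,cf$. Also $f\le(u\to c(uf))\in A$, which gives $u\,cf\le c(uf)$.

(c) Apply $k$ to
$$k\bigwedge a_i\le\bigwedge ka_i\le\bigwedge a_i,\qquad k(u\to a)\le u\to ka\le u\to a.$$
This shows that $k$ is a surjective homomorphism when $kA$ carries the inherited linear operations together with $k\bigwedge$ and $k(u\to-)$. ∎

By (a), the meet defining $X(x,z)$ may be restricted to any generating set. In particular,
$$(\operatorname{Sp}M)(\theta,\theta')=\bigwedge_{a\in M}(\theta a\to\theta'a).$$

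**Lemma 2.** *Let $X$ be separated. If a weight $\psi$ agrees with $\delta_x$ on a generating set $G\subseteq CX$, then $S\psi=x$.*

*Proof.* Lemma 1(a) gives $\psi\le\delta_x$. Hence
$$X(x,z)\le PX(\psi,\delta_z)\le\bigwedge_{a\in G}(a(x)\to a(z))=X(x,z).\qquad∎$$

**Lemma 3.** *The distributor $\Downarrow$ exists if and only if $x\mapsto\Downarrow_x$ is continuous. Its rows are then the weights $\Downarrow_x$.*

*Proof.* A distributor $v$ satisfies (1) if and only if $\delta_xv\le\Downarrow_x$ for all $x$. For necessity, use $X(x,S\psi)\,(v\varphi)(x)\le(v\varphi)(S\psi)$. For sufficiency, take $x=S\psi$. So a distributor with rows $\Downarrow_x$ is the largest solution of (1).

Conversely, for fixed $x$, the distributor $\varphi\mapsto{\Downarrow_x}(\varphi)\,X(x,-)$ satisfies (1) and has row $\Downarrow_x$ at $x$. So a largest solution must have these rows. ∎

## 4. Proof of Theorem A

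Let $v$ be approximating. Applying the definition to the weights $u\delta_x$ gives
$$\delta_xv\in J_SX,\qquad S(\delta_xv)=x.\tag{2}$$
Composites of approximating distributors are approximating.

**1 ⇒ 2.** Let $t$ be the left adjoint of $S$. Since $S\delta_x=x$, we have $St=\mathrm{id}$ and $t(x)\le\delta_x$. For $\psi\in J_SX$,
$$X(x,S\psi)\le PX(tx,tS\psi)\le PX(tx,\psi).$$
Thus $t(x)\le\Downarrow_x$. Taking $\psi=t(x)$ in the definition of $\Downarrow_x$ gives equality. By Lemma 3, $\Downarrow$ exists and is a $J$-distributor below the identity.

It remains to show that $\psi{\Downarrow}\le\delta_z$ implies $\psi\le\delta_z$. On $C(J_SX)$, compare the linear map $\psi t^*$ with the homomorphism $\Phi\mapsto\Phi(\delta_z)$. The hypothesis says that the first is below the second on the generators $\hat\varphi$. By Lemma 1(a), this also holds at $\Phi=\varphi\circ S$, where it reads $\psi(\varphi)\le\varphi(z)$.

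**2 ⇒ 3.** This is the interpolation argument of [HW]. Put $k={\Downarrow}$. By (2), $\delta_xkk$ has supremum $x$, so (1) gives $k\le kk$. For $\psi\in J_SX$,
$$(k\varphi)(S\psi)\le(kk\varphi)(S\psi)\le\psi(k\varphi)\le(k\varphi)(S\psi).$$
Hence $k\varphi\in\Sigma X$.

**3 ⇒ 4.** Let $v$ be as in condition 3. For $a\in\Sigma X$, (2) gives $(va)(x)=(\delta_xv)(a)=a(x)$. So $v$ is idempotent with image $\Sigma X$.

Let $c$ be the closure operator of the subalgebra generated by $\Sigma X$. For $z\in X$, the map $\psi=\delta_zc|_{CX}$ is a weight by Lemma 1(b), and $\psi v=\delta_zv\le\delta_z$. Since $v$ is approximating, $\psi\le\delta_z$. Thus $c\varphi=\varphi$ for all $\varphi\in CX$, so $\Sigma X$ generates $CX$.

**4 ⇒ 1.** By Lemma 1(a), $k\le\mathrm{id}$. The map $t(x)=\delta_xk$ is continuous. By Lemma 2, it takes values in $J_SX$ and satisfies $St=\mathrm{id}$. The map $S$ is continuous because $a\circ S=\hat a$ for the generators $a\in\Sigma X$. Finally,
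$$(tS\psi)(\varphi)=(k\varphi)(S\psi)=\psi(k\varphi)\le\psi(\varphi).$$
Hence $t\dashv S$.

The first part of the proof now gives $k={\Downarrow}$, and Lemma 1(c) gives the remaining assertions. ∎

## 5. Proof of Theorem B

A weight has a linear left adjoint exactly when it preserves meets and the operations $u\to-$. This is the equivalence stated in condition 3.

Assume condition 3, and let $\psi\in J_SX$ have supremum $x$. Apply the homomorphism $\psi$ to
$$X(x,-)=\bigwedge_\varphi(\psi(\varphi)\to\varphi).$$
This gives $\psi(X(x,-))=1$. Since $\varphi(x)X(x,-)\le\varphi$, we get $\delta_x\le\psi$, and hence $\psi=\delta_x$. Thus $\Sigma X=CX$, and Theorem A gives condition 4. Condition 4 implies conditions 1 and 2, by Theorem A and Lemma 3.

Now suppose that some $\rho\in JY$ is not a homomorphism. We construct one space that violates both conditions 1 and 2.

**The construction.** Choose an infinite regular cardinal $\kappa>|Q|$. Every monotone or antitone map $\kappa\to Q$ is eventually constant. Let $Z=Y\sqcup\kappa$, with
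$$CZ=\{(\varphi,g):\ \varphi\in CY,\ g:\kappa\to Q\text{ antitone},\ \rho(\varphi)\le g(\alpha)\text{ for all }\alpha\}.$$
This is a subalgebra by Lemma 1(a). Let $\pi:CZ\to CY$ be restriction. Then $\rho\pi\in JZ$.

For $\alpha<\kappa$, let $p_\alpha:CZ\to CZ$ replace $g(\gamma)$ by $\rho(\varphi)$ for all $\gamma\ge\alpha$, leaving everything else unchanged. This map is linear. Each of its rows is either an evaluation or $\rho\pi$, so it is a $J$-distributor. For $\alpha\le\beta$,
$$p_\alpha\le p_\beta\le\mathrm{id},\qquad p_\alpha p_\beta=p_\beta p_\alpha=p_\alpha.$$
Therefore $M=\bigcup_\alpha p_\alpha(CZ)$ is a module. Define the subspace
$$X=\{\theta\in\operatorname{Sp}M:\ \theta p_\alpha\in JZ\text{ for all }\alpha<\kappa\}.$$

**Step 1: $X$ is $J$-cocomplete.** Given $\Psi\in JX$, put $\theta(m)=\Psi(\hat m)$ for $m\in M$. The distributor $CZ\to CX$, $f\mapsto\widehat{p_\alpha f}$, has rows $\theta'p_\alpha\in JZ$ for $\theta'\in X$. Its composite with $\Psi$ is $\theta p_\alpha$, so saturation gives $\theta\in X$. By Lemma 2, $S\Psi=\theta$. The formula
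$$\hat m(S\Psi)=\Psi(\hat m)\tag{3}$$
also shows that $S$ is continuous.

**Step 2: for $\theta\in X$, the weights $\theta p_\alpha$ are eventually constant.** Put $b_\alpha=(0,1_{[0,\alpha)})\in M$. Choose $\alpha$ such that $\theta(b_\beta)=\theta(b_\alpha)$ for all $\beta\ge\alpha$. For $f=(\varphi,g)\in CZ$ and $\beta\ge\alpha$, antitonicity of $g$ gives
$$p_\beta f\le p_\alpha f\vee g(\alpha)b_\beta,\qquad g(\alpha)b_\alpha\le p_\alpha f.$$
Applying $\theta$ yields $\theta p_\beta f\le\theta p_\alpha f$, and hence equality.

Write $\tilde\theta\in JZ$ for the eventual value. It extends $\theta$, because each element of $M$ is fixed by all sufficiently large $p_\alpha$.

**Step 3: $\Downarrow_\theta\in JX$ and $S{\Downarrow_\theta}=\theta$.** The map $\eta:Z\to X$, $z\mapsto\delta_z|_M$, is continuous, with $\eta^*\hat m=m$. Put $t(\theta)=\tilde\theta\eta^*\in JX$. By (3), $St(\theta)=\theta$.

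Define a linear map on $CX$ by $k_\alpha\Phi=\widehat{p_\alpha\eta^*\Phi}$. It is below the identity on the generators $\hat m$, hence everywhere. For large $\alpha$ we have $t(\theta)=\delta_\theta k_\alpha$. So, for $\Psi\in JX$,
$$X(\theta,S\Psi)\;t(\theta)(\Phi)\le(k_\alpha\Phi)(S\Psi)=\Psi(k_\alpha\Phi)\le\Psi(\Phi).$$
Thus $t(\theta)\le\Downarrow_\theta$. Taking $\Psi=t(\theta)$ in the definition of $\Downarrow_\theta$ gives equality.

**Step 4: $\theta\mapsto\Downarrow_\theta$ is not continuous.** Put $x_\alpha=\eta(\alpha)$ and $x=\rho\pi|_M$. Since $xp_\alpha=\rho\pi$, we have $x\in X$. Step 3 gives
$$\Downarrow_{x_\alpha}=\delta_{x_\alpha},\qquad\Downarrow_x=\rho\pi\eta^*.$$

We have $x\le x_\beta\le x_\alpha$ for $\alpha\le\beta$. Hence, for $\Phi\in CX$, the family $\Phi(x_\alpha)$ has an eventual value $l(\Phi)\ge\Phi(x)$. The map $l$ is linear and agrees with $\delta_x$ on the generators $\hat m$. Lemma 1(a) gives $l\le\delta_x$, so $l=\delta_x$. Consequently, two members of $CX$ that agree at every $x_\alpha$ also agree at $x$.

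Suppose that $\theta\mapsto\Downarrow_\theta$ is continuous. For $\Phi\in CX$, the function $\theta\mapsto{\Downarrow_\theta}(\Phi)$ then lies in $CX$. It agrees with $\Phi$ at every $x_\alpha$, and hence at $x$. Therefore
$$\rho\circ(\pi\eta^*)=\delta_x.$$
Here $\delta_x$ and $\pi\eta^*$ are homomorphisms, and $\pi\eta^*$ is surjective because $\pi(M)=CY$. So $\rho$ is a homomorphism, a contradiction.

Thus condition 1 fails. By Lemma 3 and Theorem A, $X$ is not $J$-continuous, so Step 3 shows that condition 2 fails too. ∎

For $Q=\mathbf 2$, $J=P$, $Y=\varnothing$ and $\kappa=\omega$, the space $X$ is $\omega+1$ with its Scott topology.

## 6. Proof of Theorem C

**Lemma 4.** *Let $L$ be a coframe.*

(a) *There is a unique homomorphism $\varepsilon:C(\operatorname{Sp}L)\to L$ with $\varepsilon\hat a=a$.*

(b) *Let $J$ be hereditary, $q:CY\to L$ a homomorphism, and $\theta\in\operatorname{Sp}L$. If $\theta\in\operatorname{Sp}_JL$, then $\theta q\in JY$. The converse holds if $q$ is surjective.*

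*Proof.* Let $q:CY\to L$ be any surjective homomorphism; one exists by the definition of a coframe. It has a left adjoint $s$, and $qs=\mathrm{id}$. The map $s$ preserves joins, and
$$s(ua)\le\varphi\iff a\le q(u\to\varphi)\iff u\,sa\le\varphi.$$
So $s$ is linear. The map $f:Y\to\operatorname{Sp}L$, $y\mapsto\delta_ys$, satisfies $f^*\hat a=sa$ and is therefore continuous. Then $\varepsilon=qf^*$ has the required property. It is unique because the $\hat a$ generate. The identity $\theta\varepsilon=(\theta q)f^*$ also proves the converse in (b).

Now let $q$ be an arbitrary homomorphism. The maps $g:\operatorname{Sp}L\to PY$, $\theta\mapsto\theta q$, and $\delta:Y\to PY$ are continuous. The homomorphisms $\varepsilon g^*$ and $q\delta^*$ both send $\hat\varphi$ to $q\varphi$, so they are equal. If $\theta\in\operatorname{Sp}_JL$, then
$$(\theta q)\delta^*=(\theta\varepsilon)g^*\in J(PY).$$
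Since $\delta^*$ is surjective, heredity gives $\theta q\in JY$. ∎

**From coframes to spaces.** Let $L$ have enough $J$-points, and put $X=\operatorname{Sp}_JL$. Then $\varepsilon$ induces a surjective homomorphism $e:CX\to L$ with $e\hat a=a$. The map $k\varphi=\widehat{e\varphi}$ is a linear idempotent, and its image $\hat L\cong L$ generates $CX$. Its rows $\theta e$ lie in $JX$ by Lemma 4(b).

For $\psi\in JX$, put $\theta(a)=\psi(\hat a)$. Then $\theta e=\psi k\in JX$, so $\theta\in X$ by Lemma 4(b). By Lemma 2, $S\psi=\theta$. Hence $J_SX=JX$ and $\hat L\subseteq\Sigma X$.

In particular, $S(\theta e)=\theta$ for every $\theta\in X$. It follows that $k$ fixes every Scott predicate, so $\Sigma X=\hat L$. By Theorem A, $X$ is $J$-continuous. Since $S$ is then continuous, $X$ is also $J$-cocomplete.

**From spaces to coframes.** Let $X$ be separated and $J$-continuous, and put $L=\Sigma X$. Let $k:CX\to L$ be the surjective homomorphism of Theorem A. Since $L$ generates $CX$, the map
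$$\eta:X\to\operatorname{Sp}L,\qquad x\mapsto\delta_x|_L$$
is an embedding. It lands in $\operatorname{Sp}_JL$ by Lemma 4(b), because $\eta(x)k=\Downarrow_x\in JX$. By uniqueness, $\varepsilon=k\eta^*$, so $L$ has enough $J$-points.

Suppose that $X$ is also $J$-cocomplete. For $\theta\in\operatorname{Sp}_JL$ we have $\theta k\in JX$, and $a(S(\theta k))=\theta(a)$ for all $a\in L$. Thus $\eta$ is an isomorphism onto $\operatorname{Sp}_JL$.

**Morphisms.** Let $X,X'$ be objects of the first category, with associated data $L,k$ and $L',k'$. The condition on $f:X\to X'$ says that $f^*k'=kf^*$. So $f^*$ restricts to a map $h:L'\to L$ with $hk'=kf^*$. Since $k'$ is a surjective homomorphism and $kf^*$ is a homomorphism into $L$, the map $h$ is a homomorphism. It determines $f$, because $L'$ separates points.

Conversely, let $h:L'\to L$ be a homomorphism. Identify the spaces with their spectra, and put $f(\theta)=\theta h$. Lemma 4(b), applied to $h\varepsilon_{L'}$, shows that $f(\theta)\in X'$. The map $f^*$ agrees with $h$ on $L'$, so $f$ is continuous. The homomorphisms $kf^*$ and $hk'$ from $CX'$ to $L$ agree on the generating set $L'$. Hence $kf^*=hk'=f^*k'$.

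This proves the dual equivalence. The last assertion holds because $\operatorname{Sp}_PL=\operatorname{Sp}L$. ∎

## 7. Proof of Theorem E

From now on $Q$ is standard. Write $UX$ for the set of ultrafilters on $X$, and $A^\#=\{\sigma\in UX:A\in\sigma\}$. Complete distributivity gives
$$\lambda_\sigma f=\bigwedge_{A\in\sigma}\bigvee_{x\in A}f(x)=\bigvee_{A\in\sigma}\bigwedge_{x\in A}f(x),$$
and shows that $\lambda_\sigma$ preserves finite joins. Continuity of multiplication gives $\lambda_\sigma(fg)=(\lambda_\sigma f)(\lambda_\sigma g)$, so $\lambda_\sigma$ is linear. Multiplication also preserves filtered meets, since these are Lawson limits.

Let $\mu$ be a map from the subsets of a set to $Q$ that preserves finite joins, and let $\mathcal F$ be a filter on that set. Then
$$\bigwedge_{F\in\mathcal F}\mu(F)=\bigvee_{\omega\supseteq\mathcal F}\ \bigwedge_{A\in\omega}\mu(A),\tag{4}$$
where $\omega$ ranges over ultrafilters. The inequality $\ge$ is clear. By complete distributivity, the right side is the meet of $\bigvee_\omega\mu(A_\omega)$ over all choices $A_\omega\in\omega$. For each choice, finitely many $A_\omega$ cover a member of $\mathcal F$, since otherwise their complements and $\mathcal F$ would extend to an ultrafilter. This proves $\le$.

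The next lemma is a version of the Riesz representation theorem of idempotent analysis [KM]. A related comparison of closure and convergence appears in [LT].

**Lemma 5.** *For linear $\psi:Q^X\to Q$, put $\psi^\flat(\sigma)=\bigwedge_{A\in\sigma}\psi(1_A)$. Then*
$$u\le\psi^\flat(\sigma)\iff u\lambda_\sigma\le\psi,\qquad\qquad\psi=\bigvee_{\sigma\in UX}\psi^\flat(\sigma)\lambda_\sigma.$$

*Proof.* For $A\in\sigma$ we have $\psi^\flat(\sigma)\bigwedge_Af\le\psi(1_A)\bigwedge_Af\le\psi(f)$. Taking the join over $A$ gives $\psi^\flat(\sigma)\lambda_\sigma\le\psi$. Evaluation at the functions $1_A$ gives the other direction of the equivalence.

Now apply (4) to $\mu(A)=\psi(1_Af)$ and $\mathcal F=\{X\}$:
$$\psi(f)=\bigvee_\sigma\bigwedge_{A\in\sigma}\psi(1_Af)\le\bigvee_\sigma\bigwedge_{A\in\sigma}\Big(\psi(1_A)\bigvee_Af\Big)=\bigvee_\sigma\psi^\flat(\sigma)\lambda_\sigma f.\qquad∎$$

**Relations.** For $r:UX\times Y\to Q$ and linear $V:Q^X\to Q^Y$, put
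$$(I_rf)(y)=\bigvee_\sigma r(\sigma,y)\lambda_\sigma f,\qquad V^\flat(\sigma,y)=(\delta_yV)^\flat(\sigma).$$
By Lemma 5,
$$I_r\le V\iff r\le V^\flat,\qquad I_{V^\flat}=V.\tag{5}$$

Let $e$ and $m$ be the unit and multiplication of $\mathbb U$. Kleisli convolution is $s\circ r=s\cdot Ur\cdot m^{\mathrm{op}}$. By the formula for $Ur$ in [HW, §5.2], $(Ur\cdot m^{\mathrm{op}})(\sigma,\tau)$ is the join of $\lambda_\omega r$ over those ultrafilters $\omega$ on $UX\times Y$ that contain every $A^\#\times B$ with $A\in\sigma$ and $B\in\tau$. By (4), this equals
$$\bigwedge_{A\in\sigma,\,B\in\tau}\ \bigvee_{y\in B}(I_r1_A)(y)=(\lambda_\tau I_r)^\flat(\sigma).$$
Together with Lemma 5, this yields
$$I_{s\circ r}=I_sI_r,\qquad e^{\mathrm{op}}\circ r=(I_r)^\flat,\qquad I_{e^{\mathrm{op}}}=\mathrm{id}.\tag{6}$$

**Objects and maps.** A $(\mathbb U,Q)$-category structure is a relation $a$ with $e^{\mathrm{op}}\le a$ and $a\circ a\le a$. It satisfies $a=(I_a)^\flat$, because
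$$a\le(I_a)^\flat=e^{\mathrm{op}}\circ a\le a\circ a\le a.$$
By (5) and (6), such structures correspond bijectively to linear closure operators $c_X=I_a$. By Lemma 1(b), they correspond to subalgebras $CX$.

A map $f:(X,a)\to(Y,b)$ is a functor when $a(\sigma,x)\le b(Uf(\sigma),fx)$. By Lemma 5, this says that $c_X(g\circ f)\le(c_Yg)\circ f$ for all $g\in Q^Y$. That is equivalent to continuity.

**Distributors.** A distributor of [HW] is a relation $r$ with $r\circ a\le r$ and $b\circ r\le r$; the reverse inequalities are automatic. As above, $r=(I_r)^\flat$. So distributors correspond to linear maps $V$ with $Vc_X=V=c_YV$. By restriction, these correspond to linear maps $CX\to CY$. Order and composition are preserved. The distributor $f^*$ becomes precomposition with $f$, and $x_*\dashv x^*$ becomes $u\mapsto uX(x,-)$.

**The remaining notions.** By [HW, §5.5], the row map of every distributor is a functor into the presheaf object $\widehat X$, and $\mathsf y_*$ is the evaluation distributor. Any functor $g:Y\to\widehat X$ is therefore the row map of $g^*\circ\mathsf y_*$. So $\widehat X$ and $PX$ have the same points and admit the same maps from every space. They coincide, and $\mathsf y_*$ becomes $\varphi\mapsto\hat\varphi$.

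The classes of [HW] contain all $f^*$, are closed under composition and are determined by rows, so they are our saturated classes. A continuous left adjoint of $\delta:X\to JX$ is exactly a continuous supremum map. Hence the notions of $J$-cocompleteness agree, and so do those of $J$-continuity on $J$-cocomplete objects.

The inequalities $S^*\circ v\le\mathsf y_*$ and $S^*\circ x_*\circ\theta\le\mathsf y_*$ become the ones defining $\Downarrow$ and $\Downarrow_x$. The equation $S^*\circ v=\mathsf y_*\circ v$ says that $v$ has image in $\Sigma X$. Finally, the approximation condition of [HW] says that $w\circ v\le a\iff w\le a$ for all relations $w$. Read row by row using (5) and (6), this is our condition. ∎

## 8. Proof of Theorem D

**2 ⇒ 1.** Suppose that $u\ne0,1$ is idempotent. By Lemma 1(c), $L=uQ$ is a coframe with top $u$. Let $J$ be the hereditary saturated class of top-preserving weights. It contains the ultrafilter weights.

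Every linear $\theta:L\to Q$ satisfies $\theta(u)=u\,\theta(u)\le u<1$. Hence $\operatorname{Sp}_JL$ is empty. Since $\varepsilon(0)=0\ne u=\varepsilon(1)$, the coframe $L$ does not have enough $J$-points.

**1 ⇒ 2.** We factor an idempotent kernel through its recurrent points, in the manner of the Aubry set of weak KAM theory.

Let $Y=\operatorname{Sp}L$. Define $k\Phi=\widehat{\varepsilon\Phi}$ on $CY$, so that $k\le\mathrm{id}$ by Lemma 1(a). The map $K=kc_Y$ is a linear idempotent on $Q^Y$ that fixes every $\hat a$. For $\sigma,\tau\in UY$, put
$$d(\sigma,\tau)=(\lambda_\tau K)^\flat(\sigma)=\bigwedge_{A\in\sigma,\,B\in\tau}\ \bigvee_{y\in B}(K1_A)(y).$$
By Lemma 5, $d(\sigma,\tau)$ is the largest $u$ with $u\lambda_\sigma\le\lambda_\tau K$. Since $KK=K$, it follows that
$$d(\sigma,\tau)\,d(\tau,\nu)\le d(\sigma,\nu).\tag{7}$$
Fix $a\in L$ and put $F(\sigma)=\lambda_\sigma\hat a$. Since $K\hat a=\hat a$, Lemma 5 gives
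$$F(\tau)=\bigvee_\sigma F(\sigma)\,d(\sigma,\tau).\tag{8}$$

Call a $Q$-valued function $G$ on a compact Hausdorff space *upper semicontinuous* if $\lambda_\omega G\le G(w)$ whenever the ultrafilter $\omega$ converges to $w$. This property is preserved by finite products and by precomposition with continuous maps. Give $UY$ its Stone topology. Then $F$ and $d$ are upper semicontinuous, because $F\le\bigvee_A\hat a$ on $A^\#$ and $d\le\bigvee_BK1_A$ on $A^\#\times B^\#$.

**Step 1: infinite paths.** Fix $y\in Y$, and let $\tau_0$ be its principal ultrafilter. For $w=(\tau_n)_{n\ge1}$ in the compact space $W=(UY)^{\mathbb N}$, put
$$G_n(w)=F(\tau_n)\,d(\tau_n,\tau_{n-1})\cdots d(\tau_1,\tau_0).$$
By (8), $G_{n+1}\le G_n$ and $\bigvee_wG_n(w)=\hat a(y)$.

Apply (4) on $\mathbb N\times W$, with $\mu(A)=\bigvee_{(n,w)\in A}G_n(w)$ and the filter generated by the sets $[N,\infty)\times W$. Let $\omega$ be an ultrafilter containing this filter, and let $w$ be the limit of its projection to $W$. Monotonicity and upper semicontinuity give $\bigwedge_{A\in\omega}\mu(A)\le G_N(w)$ for every $N$. Hence
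$$\hat a(y)\le\bigvee_{w\in W}\bigwedge_nG_n(w).\tag{9}$$

**Step 2: recurrence.** Fix $w$ with $p=\bigwedge_nG_n(w)\ne0$. By (7), for all $1\le i_1<\dots<i_m$,
$$p\le F(\tau_{i_m})\,d(\tau_{i_m},\tau_{i_{m-1}})\cdots d(\tau_{i_1},\tau_0).$$
Let $\tau\in UY$ be the limit of $(\tau_n)$ along a free ultrafilter on $\mathbb N$. Pass to this limit successively in $i_m,i_{m-1},\dots,i_1$. Upper semicontinuity gives
$$p\le F(\tau)\,d(\tau,\tau)^{m-1}\,d(\tau,\tau_0)\qquad(m\ge1).\tag{10}$$
The element $\bigwedge_md(\tau,\tau)^m$ is idempotent, because multiplication preserves filtered meets. It lies above $p\ne0$, so it equals $1$. Therefore $d(\tau,\tau)=1$.

**Step 3: a $J$-point.** We now have $\lambda_\tau\le\lambda_\tau K$. Since $k\le\mathrm{id}$, it follows that $\lambda_\tau=\lambda_\tau k$ on $CY$. Define $\theta\in Y$ by $\theta(b)=\lambda_\tau\hat b$. Then $\theta\varepsilon=\lambda_\tau|_{CY}$ is an ultrafilter weight, so $\theta\in\operatorname{Sp}_JL$.

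Moreover, $d(\tau,\tau_0)\theta(b)\le(K\hat b)(y)=y(b)$ for all $b\in L$. Thus $d(\tau,\tau_0)\le Y(\theta,y)$, and (10) gives $p\le\hat a(\theta)\,Y(\theta,y)$. With (9), we obtain
$$\hat a(y)\le\bigvee_{\theta\in\operatorname{Sp}_JL}\hat a(\theta)\,Y(\theta,y)\qquad(a\in L,\ y\in Y).\tag{11}$$

Finally, suppose that $\Phi,\Phi'\in CY$ agree on $\operatorname{Sp}_JL$, and put $a=\varepsilon\Phi$. On $\operatorname{Sp}_JL$ we have $\hat a=k\Phi\le\Phi=\Phi'$. By (11), $\hat a\le\Phi'$ on all of $Y$. Applying $\varepsilon$ gives $\varepsilon\Phi\le\varepsilon\Phi'$, and symmetry gives equality. So $L$ has enough $J$-points. ∎
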